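\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Weak Krull-Schmidt Theorem for Integral Representations of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $R$ be the ring of integers of a
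number field $K$. An \emph{$RG$-lattice} is a finitely generated
$RG$-module that is torsion-free over $R$. Every lattice is a direct
sum of indecomposable lattices, but the summands are seldom unique.
The isomorphism classes of lattices form a monoid $\T(RG)$ under
direct sum. This monoid is \emph{half-factorial} if at least the
number of indecomposable summands of each lattice is independent of
the decomposition.

We determine all finite groups $G$ for which $\T(\Z G)$ is
half-factorial. They are the groups of odd prime power order, the
$2$-groups with at most one Galois class of irreducible characters
that are symplectic and not rational-valued, and the Frobenius groups
$C_p\rtimes C_m$ with $p$ prime and $m$ a prime power. The
classification extends to every $K$ whose discriminant is prime to
$|G|$. For arbitrary $K$ we show that only groups of prime power order
and these Frobenius groups can occur, though we do not decide which of
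them do in the ramified case. We also find all sets of decomposition
lengths over $\Z$ for groups of prime power order.

Most earlier work concerns full uniqueness. Reiner \cite{Rei62} gave
early counterexamples, and Jones \cite{Jon65} studied the problem over
localizations of $\Z$. Levy and Odenthal \cite{LO96} found criteria
for uniqueness over general orders. Hindman, Klingler and Odenthal
\cite{HKO98} listed the groups whose $\Z G$-lattices decompose
uniquely, leaving aside the dihedral group of order $16$. The case of
odd $p$-groups in our theorem follows from the classical local theory
\cite[\S36]{CR81}. The closest result on the number of summands is due
to Baeth and Smertnig \cite{BS}. They characterize half-factoriality
for lattices over commutative Bass rings by the absence of cycles in a
graph, and this covers $\Z G$ when $G$ is cyclic of square-free order.
We know of no earlier answer for general finite groups.

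Over a completion of $R$ decompositions are unique, so the problem is
to see how local summands can be assembled into global ones. We record
which simple $KG$-modules occur together in an indecomposable lattice
at each prime. As in \cite{BS}, the obstruction is a cycle, here one
along which the primes alternate. Block theory and the growth of
syzygies produce such a cycle in almost every group. The
classification of finite simple groups is used once, through Theorem
\ref{MZ}.

\section{Lattices and Their Completions}

This section collects what we need about passing between $R$ and its
completions. A \emph{prime} of $R$ is a non-zero prime ideal $\p$, and
a subscript $\p$ denotes completion. The \emph{span} of an
$RG$-lattice $M$ is $KM=K\otimes_RM$, and similarly over $R_\p$. The
notation $A\mid B$ means that $A$ is isomorphic to a direct summand of
$B$. Two $RG$-lattices are in the same \emph{genus}, written
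$M\sim N$, if $M_\p\cong N_\p$ for all $\p$.

Fix a maximal $R$-order $\M$ in $KG$ containing $RG$. For each simple
$KG$-module $V$, fix an $\M$-lattice $L_V$ with span $V$. The facts
below can be found in \cite[\S\S6, 26, 27, 30, 31]{CR81}. For the last
one see also Jacobinski \cite{Jac68}.

\begin{prop}\label{facts}
\begin{enumerate}
\item The Krull-Schmidt theorem holds for $R_\p G$-lattices.

\item An $\M_\p$-lattice is determined up to isomorphism by its span.
If $\p$ does not divide $|G|$, then $R_\p G=\M_\p$.

\item Let $W$ be a finitely generated $KG$-module. For each $\p$
dividing $|G|$, let $X(\p)$ be an $R_\p G$-lattice with span $W_\p$.
Then some $RG$-lattice $M$ has $KM\cong W$ and $M_\p\cong X(\p)$ for
these primes.

\item If $M\sim A_1\oplus\cdots\oplus A_n$, then
$M=M_1\oplus\cdots\oplus M_n$ with $M_i\sim A_i$.
\end{enumerate}
\end{prop}

\begin{lem}\label{split}
Let $M$ be an $RG$-lattice and let $W\mid KM$. Suppose that, for each
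$\p$ dividing $|G|$, the lattice $M_\p$ has a direct summand $X(\p)$
with span $W_\p$. Then $M$ has a direct summand $A$ with $KA\cong W$
and $A_\p\cong X(\p)$ for these primes.
\end{lem}

\begin{proof}
Write $KM\cong W\oplus W'$ and $M_\p=X(\p)\oplus Y(\p)$, so that
$Y(\p)$ has span $W'_\p$. Part (3) of Proposition \ref{facts} gives
lattices $A'$ and $B'$ with spans $W$ and $W'$ and with completions
$X(\p)$ and $Y(\p)$. By part (2) we have $M\sim A'\oplus B'$, and part
(4) applies.
\end{proof}

Non-isomorphic simple $KG$-modules have no common constituent over
$K_\p$. So for each $R_\p G$-lattice $X$ there is a unique smallest
$KG$-module $W$ with $K_\p X\mid W_\p$. We call it the \emph{hull} of
$X$ and denote it by $h(X)$.

\begin{lem}\label{hull}
Let $X$ be an indecomposable $R_\p G$-lattice. There is an
indecomposable $RG$-lattice $M$ with span $h(X)$ such that $M_\q$ is
an $\M_\q$-lattice for every $\q\neq\p$.
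\end{lem}

\begin{proof}
Choose a lattice $X'$ such that $X\oplus X'$ has span $h(X)_\p$. By
Proposition \ref{facts} there is a lattice $M$ with span $h(X)$ whose
completion is $X\oplus X'$ at $\p$ and an $\M_\q$-lattice at every
other prime $\q$. Suppose $M=A\oplus B$. By the Krull-Schmidt theorem
we may assume that $X\mid A_\p$. Then $h(X)\mid KA$, and so $B=0$.
\end{proof}

\section{Links between Simple Modules}

In this section we define the obstruction to half-factoriality and
give three ways of finding it. Two simple $KG$-modules $U$ and $V$ are
\emph{$\p$-linked} if $U\oplus V\mid h(X)$ for some indecomposable
$R_\p G$-lattice $X$. We allow $U\cong V$. An \emph{alternating cycle}
consists of simple $KG$-modules $V_i$ and primes $\p_i$, indexed by
$\Z/n\Z$ with $n\geq2$, such that for every $i$
$$\p_i\neq\p_{i+1}\qquad\text{and}\qquad
V_i\text{ and }V_{i+1}\text{ are $\p_i$-linked.}$$
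The modules $V_i$ need not be distinct. Links and alternating cycles
for a quotient of $G$ inflate to links and alternating cycles for $G$.

\begin{prop}\label{cycle}
If $G$ has an alternating cycle of length $n$, then some direct sum of
$n$ indecomposable $RG$-lattices is also a direct sum of more than $n$
indecomposable lattices.
\end{prop}

\begin{proof}
By Lemma \ref{hull} there are indecomposable lattices $M_i$ such that
$V_i\oplus V_{i+1}\mid KM_i$ and $(M_i)_\p$ is an $\M_\p$-lattice
whenever $\p\neq\p_i$. Put $M=\bigoplus_iM_i$ and $D=\bigoplus_iV_i$.
Each index $j$ accounts for one copy of $V_j$ in $KM_{j-1}$ and
another in $KM_j$. Thus $D\oplus D\mid KM$.

Fix a prime $\p$. For every $j$, at least one of $\p_{j-1}$ and $\p_j$
differs from $\p$. Hence $\bigoplus_{\p_i\neq\p}(M_i)_\p$ is an
$\M_\p$-lattice whose span has $D_\p$ as a summand. By Proposition
\ref{facts}(2) it has $\bigoplus_j(L_{V_j})_\p$ as a summand.

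Lemma \ref{split} now gives $M=A\oplus B$ with
$A\sim\bigoplus_jL_{V_j}$. The lattice $A$ is a direct sum of $n$
non-zero lattices by Proposition \ref{facts}(4), and $B\neq0$ because
$D\mid KB$.
\end{proof}

Our first source of links is block theory. We use three standard
results from \cite[Ch.~3, 4]{Nav98}, in which $p$ is the residue
characteristic of $\p$. A central idempotent of $R_\p G$ is supported
on $p$-regular elements (Osima). The Brauer homomorphism $\Br_Q$ of a
$p$-subgroup $Q$ is non-zero on a block idempotent exactly when $Q$
lies in a defect group of the block. Finally, if the block of an
irreducible character $\chi$ has trivial defect group, then $p$ does
not divide $|G|/\chi(1)$.

\begin{lem}\label{defect}
Let $V$ be a simple $KG$-module and let $\chi$ be an absolutely
irreducible constituent of its character. If $\p$ divides
$|G|/\chi(1)$, then $V$ is $\p$-linked to some simple module.
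\end{lem}

\begin{proof}
Suppose not. Let $\theta$ be the sum of the Galois conjugates of
$\chi$ over $K$, and let
$$e=\sum_{g\in G}e_gg=\frac{\chi(1)}{|G|}\sum_{g\in G}\theta(g^{-1})g$$
be the central primitive idempotent of $KG$ belonging to $V$. The hull
of an indecomposable $R_\p G$-lattice either equals $V$ or does not
contain $V$. So $e$ acts as $0$ or $1$ on each indecomposable summand
of $R_\p G$, and therefore $e\in R_\p G$. By Osima's theorem, $\theta$
vanishes on $p$-singular elements.

Let $Q=\langle u\rangle$ be a subgroup of order $p$ and put
$Y=eR_\p[G/Q]$. The $KG$-module $eK[G/Q]$ is a sum of copies of $V$,
so the character of $Y$ is a multiple of $\theta$. Thus $u$ has trace
$0$ on $Y$. As a $Q$-lattice, $Y$ is a summand of a permutation
lattice, hence a sum of copies of $R_\p$ and $R_\p Q$. The trace of
$u$ counts the copies of $R_\p$, so $Y$ is free over $R_\p Q$.

The $Q$-fixed element $e\cdot Q$ of $Y$ therefore has the form
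$(1+u+\cdots+u^{p-1})y$. Its coefficient at any $Q$-fixed coset is
then divisible by $p$. Let $c$ be a $p$-regular element of $C_G(Q)$.
The coset $cQ$ is fixed by $Q$, and $c$ is its only $p$-regular
element. The coefficient at $cQ$ is thus $e_c$, and so $e_c\in pR_\p$.

It follows that $\Br_Q$ annihilates the reduction of $e$. Since
$\Br_Q$ is a ring homomorphism on the center of the modular group
algebra, it also annihilates the idempotent of the block of $\chi$.
This holds for every $Q$ of order $p$. The block therefore has trivial
defect group, contrary to the hypothesis on $\chi$.
\end{proof}

The next lemma links a module to itself.

\begin{lem}\label{syzygy}
Let $\p$ lie over $p$, and let $V$ be a simple $KG$-module on which
some subgroup $A\cong C_p\times C_p$ acts trivially. Then for every
$n$ there is an indecomposable $R_\p G$-lattice $X$ with
$V^n\mid h(X)$.
\end{lem}

\begin{proof}
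Let $S$ be a simple summand of $V_\p$ and let $L$ be a lattice with
span $S$. Then $L$ is indecomposable, and it is not projective because
$A$ acts trivially. Let $Q_\bullet\to L$ be a minimal projective
resolution. Its syzygies $\Omega^iL$ are all indecomposable
\cite[\S14]{The95}.

Let a bar denote reduction to the residue field $k$. Any projective
resolution of $\bar L$ restricts to a projective resolution of a
non-zero trivial $kA$-module. Since $\dim H^i(A,k)=i+1$, its terms
have unbounded dimension. By \cite[Prop.~5.3.5]{Ben91}, the minimal
resolution of $\bar L$ has the same rate of growth as
$\Ext^*_{kG}(\bar L,\bar L)$. Hence
$$\rank\Hom_{R_\p G}(Q_i,L)=\dim\Hom_{kG}(\bar Q_i,\bar L)
\geq\dim\Ext^i_{kG}(\bar L,\bar L)$$
is unbounded. So is the multiplicity of $S$ in
$K_\p Q_i\cong K_\p\Omega^iL\oplus K_\p\Omega^{i+1}L$, and we may take
$X$ to be a suitable syzygy of $L$.
\end{proof}

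For cyclic groups we need one explicit lattice. Over $\Z_p$ such
lattices appear in the classification of Heller and Reiner
\cite{HR62}. We give a construction that survives extension of
scalars.

\begin{lem}\label{psquare}
Let $P$ be cyclic of order $p^2$ with $p$ odd, and let $\p$ lie over
$p$. There is an indecomposable $R_\p P$-lattice whose fixed
sublattice has rank $2$.
\end{lem}

\begin{proof}
For $i=1,2$ let $\zeta_i$ be a primitive $p^i$-th root of unity, and
put $O_i=\Z_p[\zeta_i]$ and $\pi_i=\zeta_i-1$. A generator $g$ of $P$
acts on $O_i$ as $\zeta_i$. Put $J=\pi_1O_1\oplus\pi_2O_2$ and
$Y=\Z_p(1,1)+J$. Then $Y$ is a local ring with residue field $\F_p$,
and $\End_{\Z_pP}(Y)=Y$. In particular $Y$ is indecomposable.

The group $Y/J^2$ has order $p^3$. We have $pY\subseteq J^2$ because
$p$ is odd, and $(g-1)Y\subseteq\Z_p(\pi_1,\pi_2)+J^2$. So there is a
surjection $f$ from $Y$ onto the trivial module $\F_p^2$. Define
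$$Z=\{(y,v)\in Y\oplus\Z_p^2\ :\ f(y)=v\bmod p\}.$$
Then $Z^P=0\oplus p\Z_p^2$ and $Z/Z^P\cong Y$.

Suppose $Z=Z'\oplus Z''$. Since $Y$ is indecomposable, we may assume
$Z''\subseteq Z^P$. The projection $Z\to\Z_p^2$ is surjective, and it
is multiplication by the idempotent $p^{-2}\sum_{x\in P}x$. It
therefore carries $Z''$ isomorphically onto a direct summand of
$\Z_p^2$. This summand lies in $p\Z_p^2$, so $Z''=0$.

Thus $E=\End_{\Z_pP}(Z)$ is local. The ring homomorphism
$E\to\End_{\Z_pP}(Y)\to\F_p$ shows that its residue field is $\F_p$.
Hence $R_\p\otimes_{\Z_p}E$ is local, and $R_\p\otimes_{\Z_p}Z$ is the
required lattice.
\end{proof}

\section{Groups with No Alternating Cycle}

We now show that the absence of alternating cycles leaves very few
groups. For a prime number $p$ and a divisor $m>1$ of $p-1$, let
$F_{p,m}=C_p\rtimes C_m$ be the semidirect product with faithful
action. We need the following theorem of Mazurov and Zenkov
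\cite{MZ96}.

\begin{thm}\label{MZ}
Let $S$ be a non-abelian finite simple group and $p$ a prime number.
Then $S$ has two Sylow $p$-subgroups with trivial intersection. In
particular, a Sylow $p$-subgroup $P$ satisfies $|P|^2\leq|S|$.
\end{thm}

\begin{lem}\label{socle}
Suppose $G\neq1$ has no alternating cycle. Then there is a prime
number $p$ such that every minimal normal subgroup of $G$ is a
$p$-group.
\end{lem}

\begin{proof}
Suppose first that every simple $KG$-module has links at two or more
primes. Then we can choose an infinite sequence of pairs $(V_i,\p_i)$
such that $V_i$ is $\p_i$-linked to $V_{i+1}$ and $\p_{i+1}\neq\p_i$.
Only primes dividing $|G|$ carry links, so some pair is repeated. The
terms from one occurrence up to the next form an alternating cycle.

Hence some simple module has links at no more than one prime. By Lemma
\ref{defect}, there is an irreducible character $\chi$ such that
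$|G|/\chi(1)$ is a power of a prime number $p$.

If $N$ is normal in $G$ and $\psi$ is an irreducible constituent of
$\chi|_N$, then $\chi(1)/\psi(1)$ divides $|G:N|$
\cite[Cor.~11.29]{Isa76}. Equivalently, $|N|/\psi(1)$ divides
$|G|/\chi(1)$. Let $S$ be a simple factor of a minimal normal
subgroup. Applying this twice, we find an irreducible character $\psi$
of $S$ with $|S|/\psi(1)=p^d$ for some $d$. Since $\psi(1)^2<|S|$, we
get $|S|<p^{2d}$. By Theorem \ref{MZ} the group $S$ is abelian. Then
$\psi(1)=1$ and $|S|=p$.
\end{proof}

\begin{prop}\label{structure}
Suppose $G$ has no alternating cycle. Then either $G$ has prime power
order, or $G\cong F_{p,m}$ with $m$ a prime power. Moreover, only one
prime of $R$ lies over each prime divisor of $|G|$.
\end{prop}

\begin{proof}
We may assume $G\neq1$. Lemma \ref{socle} applies to every non-trivial
quotient of $G$, so $G$ is solvable. It also shows that the Fitting
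subgroup of $G$ is $P=O_p(G)$ for some $p$. Hence $C_G(P)\subseteq P$.

Suppose $H=G/P$ is non-trivial. Since $O_p(H)=1$, the minimal normal
subgroups of $H$ are $q$-groups for a single prime number $q\neq p$.
Choose primes $\p$ and $\q$ over $p$ and $q$. By Lemma \ref{defect},
the trivial module $K$ is $\q$-linked to some simple $KH$-module $V$.

If $P$ is not cyclic, then its Frattini quotient $P/\Phi(P)$ contains
$C_p\times C_p$. Lemma \ref{syzygy}, applied to $G/\Phi(P)$, shows
that each of $K$ and $V$ is $\p$-linked to itself. This gives the
alternating cycle
\begin{equation}\label{four}
(K,\p),\ (K,\q),\ (V,\p),\ (V,\q).
\end{equation}
So $P$ is cyclic and $H$ embeds in the abelian group $\Aut(P)$. Thus
$H$ is a $q$-group, $p$ is odd, and $H$ is cyclic of order dividing
$p-1$.

It remains to rule out $|P|\geq p^2$. Passing to a quotient, we may
suppose that $|P|=p^2$. Let $Z$ be the lattice of Lemma \ref{psquare}.
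Some indecomposable summand $X$ of $\Ind_P^GZ$ has $Z\mid X|_P$, so
$X^P$ has rank at least $2$. The span of $X^P$ is a sum of linear
characters $\lambda\colon H\to\Z_p^\times$. Twisting $X$ by such a
character preserves indecomposability, so we may assume that the
trivial character occurs.

For $\lambda\neq1$, let $V_\lambda$ be the simple $KH$-module whose
completion at $\p$ contains $\lambda$. It contains $\lambda$ exactly
once. The lattice $R_\q H$ is indecomposable with hull $KH$, so $K$
and $V_\lambda$ are $\q$-linked.

If some $\lambda\neq1$ occurs in $X^P$, then $K$ and $V_\lambda$ are
also $\p$-linked, and we have an alternating cycle of length $2$.
Otherwise the trivial character occurs twice in $X^P$. For any
$\lambda\neq1$, the lattices $X$ and $X\otimes\lambda$ then show that
each of $K$ and $V_\lambda$ is $\p$-linked to itself. This gives
(\ref{four}) with $V=V_\lambda$. Both cases are impossible, so
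$|P|=p$ and $G\cong F_{p,|H|}$.

For the last assertion, let $C$ be a complement to $P$ in $G$, with
$C=1$ if $G=P$. For every $\p$ over $p$, the lattice $R_\p[G/C]$
restricts to $R_\p P$ and so is indecomposable. Its hull $K[G/C]$ is
not simple and does not depend on $\p$. Two primes over $p$ would
therefore give an alternating cycle of length $2$. The same argument
applies to the $q$-group $G/P$.
\end{proof}

\section{Sets of Lengths and a Weak Krull-Schmidt Theorem}

We turn to the groups allowed by Proposition \ref{structure}. The
\emph{set of lengths} $L(M)$ of a lattice $M$ consists of the integers
$n$ such that $M$ is a direct sum of $n$ indecomposable lattices. The
\emph{elasticity} of $\T(RG)$ is the supremum of
$\max L(M)/\min L(M)$ over all $M\neq0$. It equals $1$ exactly when
$\T(RG)$ is half-factorial. A prime number $p$ is \emph{inert} in $K$
if $pR$ is a prime ideal. When $K=\Q$ every prime number is inert.

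\subsubsection*{Groups of prime power order}

Let $G$ be a $p$-group, and suppose that $\p=pR$ is prime. By a
theorem of Roquette \cite{Roq58}, each simple component of $\Q G$ is a
full matrix ring over one of the following:
\begin{itemize}
\item a subfield $F$ of a cyclotomic field $\Q(\zeta_{p^n})$;
\item when $p=2$, the quaternion algebra $(-1,-1)_F$ over a real
subfield $F$ of $\Q(\zeta_{2^n})$.
\end{itemize}
Components of the second kind correspond to Galois classes of
\emph{symplectic} characters, that is, irreducible characters with
Frobenius-Schur indicator $-1$.

The prime $p$ is totally ramified in $F$, so $K\otimes_\Q F$ and
$K_\p\otimes_\Q F$ are fields. Consequently a simple $KG$-module $V$
stays simple over $K_\p$, unless its quaternion algebra is a division
algebra over $KF$ and splits over $K_\p\otimes_\Q F$. In that case
$V_\p\cong S\oplus S$ with $S$ simple. Let $s(K,G)$ be the number of
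these exceptional modules. It is $0$ when $p$ is odd.

The algebra $(-1,-1)_\Q$ ramifies only at $2$ and $\infty$, and a
finite extension of $\Q_2$ splits it exactly when its degree is even.
So for $p=2$ the number $s(K,G)$ is given by the following table.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$K$ & $s(K,G)$ counts the Galois classes of\\
\hline
of odd degree, e.g.\ $\Q$ & symplectic characters that are not
rational-valued\\
of even degree, with a real place & all symplectic characters\\
totally complex & none, so $s(K,G)=0$\\
\hline
\end{tabular}
\end{center}

A \emph{zero-sum sequence} over an abelian group is a finite multiset
of elements with sum $0$. Its set of lengths records the number of
parts in its partitions into minimal non-empty zero-sum sequences.
Passing to such sequences is a standard device in factorization theory
\cite[Ch.~3]{GHK06}.

\begin{prop}\label{pgroups}
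Let $G$ be a non-trivial $p$-group with $p$ inert in $K$, and put
$s=s(K,G)$. The sets of lengths of $RG$-lattices are exactly the sets
of lengths of zero-sum sequences over $(\Z/2\Z)^s$. The elasticity of
$\T(RG)$ is $\max\{1,(s+1)/2\}$.
\end{prop}

\begin{proof}
Let $V_1,\ldots,V_s$ be the exceptional modules, with
$(V_i)_\p\cong S_i\oplus S_i$. For an $R_\p G$-lattice $X$, let
$c(X)\in(\Z/2\Z)^s$ record the parities of the multiplicities of
$S_1,\ldots,S_s$ in its span. By Proposition \ref{facts}(3), $X$ is
the completion of an $RG$-lattice if and only if $c(X)=0$.

Now let $M$ be an $RG$-lattice, and write
$M_\p=X_1\oplus\cdots\oplus X_t$ with each $X_j$ indecomposable. A
decomposition of $M$ gives a partition of $c(X_1),\ldots,c(X_t)$ into
zero-sum sequences, by the Krull-Schmidt theorem. Every such partition
arises in this way, by Lemma \ref{split}. Indecomposable summands
correspond to minimal zero-sum sequences, so $L(M)$ is the set of
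lengths of $c(X_1),\ldots,c(X_t)$.

We next show that every element of $(\Z/2\Z)^s$ is the class of an
indecomposable lattice. The trivial lattice has class $0$. Let $I$ be
a non-empty subset of $\{1,\ldots,s\}$. For $i\in I$ choose a lattice
$L_i$ with span $S_i$. Since $G$ is a $p$-group, there is a surjection
$f_i$ from $L_i$ onto the trivial module $R/\p$. Put
$$X=\Big\{(x_i)\in\bigoplus_{i\in I}L_i\ :\
f_i(x_i)\text{ is independent of }i\Big\}.$$
The $S_i$ are pairwise non-isomorphic, so an idempotent endomorphism
of $X$ is the projection onto the coordinates in a subset
$I'\subseteq I$. Applying it to an element with all $f_i(x_i)=1$ shows
that $I'$ is empty or equal to $I$. So $X$ is indecomposable, and
$c(X)$ is the indicator vector of $I$. This proves the first
assertion.

The second is clear for $s=0$, so let $s\geq1$. A minimal zero-sum
sequence other than $0$ has between $2$ and $s+1$ terms. The
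elasticity is therefore at most $(s+1)/2$. If $e_1,\ldots,e_s$ is a
basis, the sequence consisting of two copies of each of
$e_1,\ldots,e_s$ and $e_1+\cdots+e_s$ has both $2$ and $s+1$ as
lengths.
\end{proof}

\subsubsection*{The Frobenius groups}

For these groups we give a formula for the number of summands.

\begin{prop}\label{frobenius}
Let $G=F_{p,m}$, where $m$ is a power of a prime number $q$. If $p$
and $q$ are inert in $K$, then $\T(RG)$ is half-factorial.
\end{prop}

\begin{proof}
Write $G=P\rtimes H$ with $|P|=p$, and put $\p=pR$, $\q=qR$ and
$\epsilon=p^{-1}\sum_{x\in P}x$. The only simple $KG$-module on which
$P$ acts non-trivially is $U=K(\zeta_p)$. It stays simple over $K_\p$.

We first describe the lattices at $\q$. We have
$R_\q G\cong R_\q H\times(1-\epsilon)R_\q G$. The characters belonging
to the second factor have degree $m$, hence $q$-defect zero, so this
factor is a maximal order. Thus $(1-\epsilon)M_\q$ is a sum of copies
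of $(L_U)_\q$ for every $RG$-lattice $M$. Also, every simple
$KH$-module stays simple over $K_\q$, because $q$ is unramified in
$K$.

Now consider $\p$. The ring $R_\p P$ is the fiber product of the
discrete valuation rings $R_\p$ and $R_\p[\zeta_p]$ over their common
residue field. These three rings are its only indecomposable lattices,
as in \cite{HR62}. Each of them, say $Z$, extends to $G$, and so
$$\Ind_P^GZ\cong\bigoplus_{\lambda\colon H\to\Z_p^\times}
Z\otimes\lambda.$$
Since $p$ does not divide $m$, every $R_\p G$-lattice is a summand of
an induced lattice. Hence each indecomposable $R_\p G$-lattice has
span $\lambda$, $U_\p$ or $\lambda\oplus U_\p$ for some linear
character $\lambda$.

For an $RG$-lattice $M$, let $a(M)$ be the number of indecomposable
summands of $\epsilon M_\q$. Let $b(M)$ be the number of
indecomposable summands of $M_\p$ with span $U_\p$. The function
$\ell=a+b$ is additive on direct sums. It is positive on non-zero
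lattices, since $a(M)=0$ forces every indecomposable summand of $M_\p$
to have span $U_\p$. It suffices to show that $M$ decomposes when
$\ell(M)\geq2$, for then $L(M)=\{\ell(M)\}$ for all $M$.

Suppose $b(M)>0$. Then $M_\p$ and $M_\q$ have summands with spans
$U_\p$ and $U_\q$. By Lemma \ref{split}, $M$ has a summand $A$ with
span $U$. As $\ell(A)=1$, this summand is proper.

Suppose instead that $b(M)=0$, so that $a(M)\geq2$. Let $X$ be an
indecomposable summand of $\epsilon M_\q$. Its span is $W_\q$ for some
non-zero proper summand $W$ of $\epsilon KM$. Each indecomposable
summand of $M_\p$ contains exactly one linear character. We can
therefore select summands whose linear characters add up to $W_\p$.
Their sum has span $(W\oplus U^j)_\p$ for some $j$, and $U^j\mid KM$.
At $\q$, the summand $X\oplus(L_U)_\q^j$ of $M_\q$ has span
$(W\oplus U^j)_\q$. By Lemma \ref{split}, $M$ has a summand with span
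$W\oplus U^j$, and this summand is non-zero and proper.
\end{proof}

Combining these calculations with the previous section, we obtain the
classification.

\begin{thm}\label{main}
Let $G$ be a finite group and let $R$ be the ring of integers of a
number field $K$.
\begin{enumerate}
\item If $\T(RG)$ is half-factorial, then $G$ has prime power order or
$G\cong F_{p,m}$ with $m$ a prime power. Moreover, only one prime of
$R$ lies over each prime divisor of $|G|$.

\item Suppose that $|G|$ is prime to the discriminant of $K$. Then
$\T(RG)$ is half-factorial if and only if every prime divisor of $|G|$
is inert in $K$ and $G$ is one of the following:
\begin{enumerate}
\item a group of odd prime power order, possibly trivial;
\item a $2$-group with $s(K,G)\leq1$;
\item a Frobenius group $F_{p,m}$ with $m$ a prime power.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{cycle} and \ref{structure}. In
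part (2) the prime divisors of $|G|$ are unramified, so each is inert
exactly when only one prime lies over it. For $G=1$ the number of
summands is the rank. The other cases follow from part (1) and
Propositions \ref{pgroups} and \ref{frobenius}.
\end{proof}

\begin{cor}\label{integers}
The number of indecomposable summands of every $\Z G$-lattice is
independent of the decomposition if and only if $G$ is a group of odd
prime power order, a $2$-group with at most one Galois class of
symplectic characters that are not rational-valued, or a Frobenius
group $F_{p,m}$ with $m$ a prime power.
\end{cor}

For example, the number of summands is well defined for $S_3$, for the
Frobenius group of order $20$, and for every generalized quaternion
group. It is not well defined for $C_6$, $A_4$, $Q_{16}\times C_2$,
the dihedral group of order $18$, or any non-solvable group.

We have not computed the elasticity of $\T(RG)$ for all groups. The
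last result of this section shows that it is often infinite, already
for sums of two indecomposables.

\begin{thm}\label{infinite}
Let $\p$ and $\q$ be distinct primes of $R$, lying over $p$ and $q$.
Suppose that $G$ contains both $C_p\times C_p$ and $C_q\times C_q$.
Then for every $n$ there are indecomposable $RG$-lattices $A$ and $B$
such that $A\oplus B$ is a direct sum of more than $n$ indecomposable
lattices.
\end{thm}

\begin{proof}
Apply Lemmas \ref{syzygy} and \ref{hull} to the trivial module $K$, at
$\p$ and at $\q$. We obtain indecomposable lattices $A$ and $B$ whose
spans both contain $K^n$. The completions of $A$ away from $\p$, and
those of $B$ away from $\q$, are lattices over the maximal order. So
every completion of $A\oplus B$ has a trivial summand of rank $n$. By
Lemma \ref{split}, so does $A\oplus B$. This summand is a direct sum
of $n$ lattices of rank one, and its complement is non-zero.
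\end{proof}

\section{The Cyclic Group of Order $6$}

By Corollary \ref{integers}, the smallest group for which $\T(\Z G)$
is not half-factorial is $G=C_6$. Here the construction of Proposition
\ref{cycle} can be written out in full. Identify $\Z G$ with
$\Z[x]/(x^6-1)$, let $\Phi_d$ be the $d$-th cyclotomic polynomial, and
put
$$L_d=\Z[x]/(\Phi_d),\qquad A_{d,d'}=\Z[x]/(\Phi_d\Phi_{d'}).$$

The rings $A_{1,2}$ and $A_{3,6}$ become local after completion at
$2$, and $A_{1,3}$ and $A_{2,6}$ become local after completion at $3$.
So these four lattices are indecomposable. At the other of the two
primes, each $A_{d,d'}$ splits as the completion of
$L_d\oplus L_{d'}$. The spans of $L_1,L_2,L_6,L_3$ thus form an
alternating cycle with primes $2,3,2,3$.

The completion of $\Z G$ is that of $A_{1,2}\oplus A_{3,6}$ at $2$,
and that of $A_{1,3}\oplus A_{2,6}$ at $3$. Therefore
$$A_{1,2}\oplus A_{2,6}\oplus A_{3,6}\oplus A_{1,3}\ \sim\
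\Z G\oplus L_1\oplus L_2\oplus L_3\oplus L_6.$$
By Proposition \ref{facts}(4), the lattice of rank $12$ on the left is
a direct sum of four indecomposable lattices and also of five.

\end{document}
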